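\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{question}{Question}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Qbar}{\overline{\mathbb{Q}}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\WW}{\mathbb{W}}
\newcommand{\fr}{\mathfrak}
\newcommand{\mc}{\mathcal}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\rel}[1]{\xrightarrow{#1}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\pr}{\mathrm{pr}}

\begin{document}
\title[Deodhar-type partitions]{Deodhar-type partitions for all Lagrangian
splittings, and the universality of their closures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Each Lagrangian splitting of $\fr g\oplus\fr g$ gives the double flag variety
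a Poisson structure and two transverse families of orbits. For every splitting,
we partition the orbit intersections into coisotropic pieces isomorphic to
$(\C^*)^k\times\C^l$. This extends the construction of Webster and Yakimov for
the standard splitting and answers a question of theirs.

We also show that the closures of the pieces are universal. Already for
Deodhar's partition in type $A$, every irreducible variety over $\Qbar$ is
stably birational to a component of the intersection of one piece with the
closure of another. So in general no stratification with rational strata
refines the partition.
\end{abstract}
\maketitle

\section{Introduction}

Let $G$ be a connected complex semisimple group of rank $r$, with Lie algebra
$\fr g$, opposite Borel subgroups $B^\pm$, maximal torus $T=B^+\cap B^-$ and
Weyl group $W$. Let $\mc B$ be the variety of Borel subgroups, which we call
flags, and put $\BB=\mc B\times\mc B$ and $\WW=W\times W$. Equip
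$\fr g\oplus\fr g$ with the difference of the two Killing forms. A
\emph{Lagrangian splitting} is a vector space decomposition
$\fr g\oplus\fr g=\fr l_1\oplus\fr l_2$ into Lagrangian subalgebras. It defines
a Poisson structure on $\BB$, for which the orbits of the normalizers
$N_1,N_2\subset G\times G$ of $\fr l_1,\fr l_2$ are Poisson submanifolds.

For the standard splitting, $N_1$ is the diagonal subgroup and
$N_2=B^+\times B^-$. The intersections of their orbits include the open
Richardson varieties and the reduced double Bruhat cells. Webster and Yakimov
\cite{WY} cut these intersections into coisotropic pieces
$(\C^*)^k\times\C^l$, generalizing Deodhar's partition \cite{Deo}. They asked
whether a partition with good Poisson properties exists for the other
splittings, a class that includes all those of Belavin and Drinfeld.

We use two notions for a finite partition into smooth irreducible locally closed
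sets. It is \emph{filtrable} if the pieces can be ordered so that every initial
segment has closed union. It is a \emph{stratification} if the closure of each
piece is a union of pieces. Our first result combines
Theorem~\ref{thm:param}, Corollary~\ref{cor:dense} and Theorem~\ref{thm:cois}.

\begin{thmA}
For every Lagrangian splitting, each intersection of an $N_1$-orbit and an
$N_2$-orbit in $\BB$ has a filtrable partition indexed by combinatorial objects
called distinguished paths. Each piece is coisotropic and has explicit
coordinates identifying it with some $(\C^*)^k\times\C^l$. A nonempty
intersection has a dense piece which is a torus. For the standard splitting,
this is the partition of \cite{WY}.
\end{thmA}

The main theorem of \cite{WY} asserts more for the standard splitting, namely
that the partition is a stratification. Dudas \cite{Dud} showed that this is
false in type $B$; see \cite{Spe} for type $A$. One could still hope to recover
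a stratification with strata $(\C^*)^k\times\C^l$ by choosing the reduced word
well or by subdividing the pieces. Our second result
(Theorem~\ref{thm:univ} and Corollary~\ref{cor:norefine}) rules out both.

\begin{thmB}
Let $Z$ be an irreducible variety defined over $\Qbar$. For some $\SL_M$ there
is a standard orbit intersection, whose partition does not depend on the reduced
word, with two pieces $D,D'$ such that an irreducible component of
$D\cap\overline{D'}$ is stably birational to $Z$. In particular, there are
standard orbit intersections in which no stratification with rational strata
refines the partition.
\end{thmB}

The hypothesis on $Z$ is optimal, since the standard pieces are defined over
$\mathbb Q$. Theorem~B addresses the last question of \cite{WY}, on closure
relations, by determining which varieties occur up to stable birational
equivalence. It does not decide which pairs of pieces meet.

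Later work on these varieties has mostly concerned the standard splitting. It
includes Mouquin's extension to double Bott--Samelson varieties \cite{Mou},
cluster structures on braid varieties \cite{CGGLSS,GLS}, and the results of He
and Xie on total positivity \cite{HX}. For general splittings, Lu and Yakimov
\cite{LY} proved that the intersections are smooth, connected and regular
Poisson, and computed the ranks. Liu and Voloshyn \cite{LV} recently gave
birational log-canonical models for aperiodic Belavin--Drinfeld structures on
matrix spaces. On closures, Marcott \cite{Mar} proved a sufficient condition
for containment in the Grassmannian and conjectured that it is necessary.

The single step in the proof of Theorem~A is Deodhar's. We apply it to the two
groups alternately, in the spirit of Deligne--Lusztig reduction \cite{DL} and
partial conjugation \cite{He}. The proof of Theorem~B starts from von Staudt's
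constructions, as Mn\"ev's theorem does \cite{Mn}. Its last step embeds an
arbitrary word in a reduced one using auxiliary strands, a device of the kind
used by Williamson \cite{Wil}.

Section~\ref{sec:var} introduces the varieties, and Section~\ref{sec:orb}
describes the orbits by relative position. Section~\ref{sec:paths} defines
distinguished paths. The partition is constructed in Section~\ref{sec:part}
and shown to be coisotropic in Section~\ref{sec:pois}.
Sections~\ref{sec:clos} and~\ref{sec:inc} prove Theorem~B.

\section{The varieties $\mc P_{a,b}$}\label{sec:var}

For a set $I$ of simple roots, let $P_I^\pm\supset B^\pm$ be the corresponding
parabolic subgroups and $\fr n_I^\pm$ the nilradicals of their Lie algebras.
Write their common Levi subalgebra as $\fr g_I\oplus\fr z_I$, with $\fr g_I$
semisimple and $\fr z_I$ central. An isometry $d:I\to J$ induces an isomorphism
$\fr g_I\to\fr g_J$ matching Chevalley generators, and an isomorphism
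$d:W_I\to W_J$.

We use Delorme's classification \cite{Del}, in the form given in
\cite[\S4]{LY}. Up to conjugation by $G\times G$, every Lagrangian splitting is
\begin{align*}
\fr l_1&=\fr v_1+\{(x,\theta_1x)\mid x\in\fr g_{I_1}\}
 +(\fr n^-_{I_1}\oplus\fr n^+_{J_1}),\\
\fr l_2&=\fr v_2+\{(x,\theta_2x)\mid x\in\fr g_{I_2}\}
 +(\fr n^+_{I_2}\oplus\fr n^-_{J_2}).
\end{align*}
Here $\theta_i$ is induced by an isometry $d_i:I_i\to J_i$, the subspace
$\fr v_i$ lies in $\fr z_{I_i}\oplus\fr z_{J_i}$, and
\begin{equation}\label{eq:nil}
\text{the partially defined map $d_2^{-1}d_1$ has no periodic points.}
\end{equation}
Put $(P_1,P_1')=(P^-_{I_1},P^+_{J_1})$ and $(P_2,P_2')=(P^+_{I_2},P^-_{J_2})$.
The normalizers are \cite{EL}
\[
N_i=\{(p,p')\in P_i\times P_i'\mid\theta_i(\bar p)=\bar p'\},
\]
where a bar denotes the image in the adjoint group of the Levi quotient.

We identify $z\in\WW$ with the point $z\cdot o$, where $o=(B^+,B^+)$. These are
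the \emph{fixed points} of $T\times T$ on $\BB$. Let
\[
\WW_i=\{(y,d_iy)\mid y\in W_{I_i}\}\subset\WW .
\]
We will see that each coset $a\in\WW_i\backslash\WW$ is the set of fixed points
of a unique $N_i$-orbit $\mc O^i_a$. Our varieties are
\[
\mc P_{a,b}=\mc O^1_a\cap\mc O^2_b,\qquad
a\in\WW_1\backslash\WW,\quad b\in\WW_2\backslash\WW .
\]
Since $\fr l_1+\fr l_2=\fr g\oplus\fr g$, the orbits meet transversally. Thus a
nonempty $\mc P_{a,b}$ is smooth of pure dimension
$\dim\mc O^1_a+\dim\mc O^2_b-\dim\BB$.

\section{Relative position and orbits}\label{sec:orb}

We write $B\rel{w}B'$ for relative position, in $\mc B$ and in $\BB$. Thus
$z\rel{y}zy$ for fixed points. For a simple reflection $s$ of $\WW$, let
$p_s:\BB\to\BB_s$ be the projection to the corresponding partial flag variety.
Its fibers are the \emph{$s$-lines}.

Let $P\supset T$ be a parabolic subgroup with unipotent radical $U_P$. The
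relative positions of pairs of flags in $P$ form a subgroup $W_P$. Let ${}^PW$
be the set of shortest elements of the cosets $W_Pv$. We recall two standard
facts. First, for each flag $B$ there is a unique flag $B^P\subset P$ with
$B^P\rel{v}B$ for some $v\in{}^PW$, namely $B^P=(B\cap P)U_P$. Second, for a
flag $A\subset P$ and $v\in{}^PW$, the group $U_P$ is transitive on the flags
$B$ with $A\rel{v}B$.

The map $\theta_i$ identifies the flags in $P_i$ with those in $P_i'$. Its graph
$Q_i\subset\BB$ is a closed $N_i$-orbit.

\begin{prop}\label{prop:orbits}
Fix $i\in\{1,2\}$.
\begin{enumerate}
\item For $(v,w)\in{}^{P_i}W\times W$, the points $x$ with $q\rel{(v,w)}x$ for
some $q\in Q_i$ form an $N_i$-orbit of dimension $\dim Q_i+\ell(v)+\ell(w)$.
Every orbit arises exactly once. The same holds for $W\times{}^{P_i'}W$.
\item The fixed points of each orbit form one coset of $\WW_i$.
\item An $s$-line meeting $\mc O^i_a$ lies in $\mc O^i_a\cup\mc O^i_{as}$. The
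dimensions of these orbits differ by one, and the line meets the smaller in
exactly one point.
\end{enumerate}
\end{prop}

\begin{proof}
For $x=(B,B')$ we must have $q=(B^{P_i},\theta_iB^{P_i})$, so $x$ determines $q$,
$v$ and $w$. The stabilizer in $N_i$ of $q=(A,A')$ contains $U_{P_i}\times1$ and
projects onto $A'$. It is therefore transitive on the points in position $(v,w)$
from $q$. This proves (1), the second description being symmetric.

If $x$ is fixed, so is $q$. The fixed points of $Q_i$ form a coset $\WW_iz_i$, so
those of the orbit form the coset $\WW_iz_i(v,w)$. This proves (2).

For (3), suppose that $s$ moves the second flag. Then $q$ and $v$ are constant
on the line. The position of $B'$ relative to $A'$ is the shorter of $w,ws$ at
one point and the longer at all others. If $s$ moves the first flag, use the
second description in (1).
\end{proof}

Write $as<a$ if $\mc O^i_{as}$ is the smaller orbit. By (1), this is a comparison
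of lengths in $\WW$. Call the point in (3) the \emph{$N_i$-special point} of the
line, and let $\sigma^i_s(x)$ be the special point of the $s$-line through $x$.
The map $p_s$ restricts to an equivariant bijection, hence an isomorphism, from
the smaller orbit onto an orbit in $\BB_s$. So $\sigma^i_s$ is a morphism on
$\mc O^i_a\cup\mc O^i_{as}$.

A \emph{descent word} for $a$ is a sequence of simple reflections with
$a>as_1>as_1s_2>\cdots$, ending at the coset of $Q_i$. It defines a map
$\cdots\sigma^i_{s_2}\sigma^i_{s_1}:\mc O^i_a\to Q_i$. For each coset we fix a
\emph{standard} descent word: the reverse of a reduced word for its label
$(v,w)$, taken in ${}^{P_1}W\times W$ if $i=1$ and in $W\times{}^{P_2'}W$ if
$i=2$. Since ${}^PW$ is closed under taking prefixes, the point $q$ does not
change along such a word. So the standard words give the maps
\[
\rho_1(B,B')=(B^{P_1},\theta_1B^{P_1}),\qquad
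\rho_2(B,B')=(\theta_2^{-1}(B'^{P_2'}),B'^{P_2'}).
\]

\begin{prop}\label{prop:nil}
The map $(\rho_2\rho_1)^r$ sends every point of $\BB$ to a fixed point.
Moreover, $\WW_1\cap\WW_2$ is trivial.
\end{prop}

\begin{proof}
Let $U^-$ be the unipotent radical of $B^-$, and let $\pr_I$ be its projection to
the Levi factor of $P_I^-$. Every flag is $n\cdot A$, with $n\in U^-$ and $A$
fixed by $T$. We have
\[
(n\cdot A)^{P_I^-}=\pr_I(n)\cdot A^{P_I^-}.
\]
Apply this to $P_1=P^-_{I_1}$ and then to $P_2'=P^-_{J_2}$. The first component
of $\rho_2\rho_1(n\cdot A,B')$ is then $\tau(n)\cdot A_1$, where $A_1$ is fixed by
$T$ and
\[
\tau=\theta_2^{-1}\circ\pr_{J_2}\circ\theta_1\circ\pr_{I_1}:U^-\to U^- .
\]
For simple $\alpha$, the homomorphism $\tau$ maps the root subgroup of $-\alpha$
to that of $-d_2^{-1}d_1\alpha$, and kills it if this root is undefined. By
\eqref{eq:nil}, $\tau^r$ is trivial. So the first component of
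$(\rho_2\rho_1)^r(x)$ is fixed. This point lies in $Q_2$, so its second
component is fixed too.

If $(y,d_1y)=(y,d_2y)$, then $d_2^{-1}d_1$ permutes the support of $y$. Hence
$y=e$ by \eqref{eq:nil}.
\end{proof}

\section{Distinguished paths}\label{sec:paths}

Fix $(a,b)$ and an arbitrary descent word for $b$. A \textbf{path} $\bp$ is a
sequence of pairs of cosets
\[
(a,b)=(a_0,b_0),\ (a_1,b_1),\ \ldots,\ (a_n,b_n),
\]
with a simple reflection $s_k$ attached to the $k$th step, subject to the
following rules.

The steps are grouped into $2r+1$ stages, some possibly empty. The second coset
is \emph{active} in odd stages and the first in even stages. The other coset is
\emph{passive}. During a stage, the $s_k$ run through a descent word for the
value of the active coset at the start of that stage. We use the chosen word in
the first stage and standard words afterwards.

At step $k$ the active coset is multiplied by $s_k$. The passive coset $c$
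behaves in one of three ways:
\begin{itemize}
\item[$(+)$] $cs_k>c$, and $c$ is replaced by $cs_k$;
\item[$(-)$] $cs_k<c$, and $c$ is replaced by $cs_k$;
\item[$(\circ)$] $cs_k<c$, and $c$ is unchanged.
\end{itemize}
Let $J^+_\bp,J^-_\bp,J^\circ_\bp$ be the sets of steps of these types. There are
finitely many paths, and the only choice in building one is between $(-)$ and
$(\circ)$. We call $\bp$ \textbf{distinguished} if the subsets $a_n$ and $b_n$ of
$\WW$ intersect.

The next lemma gives the geometric meaning of a step. Call a group active or
passive according to its coset.

\begin{lem}\label{lem:step}
Let $bs<b$ and $\sigma=\sigma^2_s$.
\begin{enumerate}
\item If $as>a$, then $\sigma$ is an isomorphism $\mc P_{a,b}\to\mc P_{as,bs}$.
\item If $as<a$, then $\sigma$ maps $\mc P_{a,b}$ onto
$\mc P_{as,bs}\sqcup\mc P_{a,bs}$, and the preimage of the first set is closed.
The fiber over $y\in\mc P_{as,bs}$ is the $s$-line through $y$ with $y$ removed.
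The fiber over $y\in\mc P_{a,bs}$ is that line with the two distinct points $y$
and $\sigma^1_s(y)$ removed.
\end{enumerate}
The same holds with the two groups exchanged.
\end{lem}

\begin{proof}
An $s$-line through $y\in\mc O^2_{bs}$ meets $\mc O^2_b$ in the complement of
$y$. In (1), $\mc O^1_a$ consists of $N_1$-special points, so $\sigma^1_s$ is
inverse to $\sigma$. In (2), a line meeting $\mc O^1_a$ does so in the complement
of its $N_1$-special point, and this point is $y$ exactly when
$y\in\mc O^1_{as}$. Finally, $\mc O^1_{as}$ is closed in
$\mc O^1_a\cup\mc O^1_{as}$.
\end{proof}

\section{The partition of $\mc P_{a,b}$}\label{sec:part}

A point $x\in\mc P_{a,b}$ determines a path. Put $x_0=x$ and
$x_k=\sigma^i_{s_k}(x_{k-1})$, where $N_i$ is active at step $k$, and define
$(a_k,b_k)$ by $x_k\in\mc P_{a_k,b_k}$. Lemma~\ref{lem:step} shows that the rules
are obeyed. Let $\mc P_\bp$ be the set of points with path $\bp$.

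\begin{thm}\label{thm:param}
The set $\mc P_\bp$ is nonempty exactly when $\bp$ is distinguished. In that case
formula \eqref{eq:coord} below gives an isomorphism
\[
(\C^*)^{|J^\circ_\bp|}\times\C^{|J^-_\bp|}\cong\mc P_\bp ,
\]
and $\dim\mc P_{a,b}=|J^\circ_\bp|+2|J^-_\bp|$. The partition
$\mc P_{a,b}=\bigsqcup_\bp\mc P_\bp$ is filtrable.
\end{thm}

\begin{cor}\label{cor:dense}
The variety $\mc P_{a,b}$ is nonempty exactly when a distinguished path exists.
In that case one piece is a dense torus, so $\mc P_{a,b}$ is irreducible and
rational.
\end{cor}

\begin{proof}
The piece $\mc P_\bp$ has codimension $|J^-_\bp|$, and at most one path has
$J^-_\bp=\emptyset$. Since $\mc P_{a,b}$ has pure dimension, each of its
components contains a dense piece of codimension zero.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:param}]
Put $Y_n=\mc P_{a_n,b_n}$. Let $Y_{k-1}\subset\mc P_{a_{k-1},b_{k-1}}$ be the
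preimage of $Y_k$ under the map of step $k$. Then $Y_0=\mc P_\bp$, and each map
$Y_{k-1}\to Y_k$ is onto by Lemma~\ref{lem:step}. The last $2r$ stages apply
$(\rho_2\rho_1)^r$. By Proposition~\ref{prop:nil}, $Y_n$ therefore consists of
fixed points, and $Y_n=a_n\cap b_n$ has at most one element. This proves the
first claim.

Suppose $Y_n=\{z\}$. For a simple reflection $s$, let $x_s(t)$ be its positive
root subgroup and $\dot s$ a lift. We construct, by descending induction,
morphisms $g_k:Y_k\to G\times G$ with $y=g_k(y)\cdot o$. Start with a lift
$g_n=\dot z$.

Given $g_k$, write $s=s_k$. The points other than $y$ on the $s$-line through
$y\in Y_k$ are $g_k(y)x_s(t)\dot s\cdot o$, for $t\in\C$. In cases $(+)$ and
$(\circ)$, the special point of the passive group is one of them, say at
$t=f_k(y)$. The function $f_k$ is regular because the special point map is a
morphism. To compute it, write $g_k(y)=h\dot z'\beta$, with $h$ in the passive
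group, $z'\in\WW$ and $\beta\in B^+\times B^+$; the special point is then
$g_k(y)\beta^{-1}\dot s\cdot o$. Put
\[
g_{k-1}=g_k\,x_s(\tau_k)\dot s,\qquad
\tau_k=\begin{cases}
f_k& k\in J^+_\bp,\\
t_k\quad(t_k\in\C)& k\in J^-_\bp,\\
f_k+t_k\quad(t_k\in\C^*)& k\in J^\circ_\bp .
\end{cases}
\]
By Lemma~\ref{lem:step}, this identifies $Y_{k-1}$ with $Y_k$, $Y_k\times\C$ or
$Y_k\times\C^*$ respectively. The required isomorphism is thus
\begin{equation}\label{eq:coord}
(t_k)\longmapsto
\dot z\,x_{s_n}(\tau_n)\dot s_n\cdots x_{s_1}(\tau_1)\dot s_1\cdot o .
\end{equation}

Steps of types $(+)$, $(\circ)$, $(-)$ lower the sum of the two orbit dimensions
by $0$, $1$, $2$ respectively. The last intersection is a point, so
transversality gives the dimension formula.

Two paths first differ at a step where one has type $(-)$ and the other type
$(\circ)$. Order the paths lexicographically, with $(-)$ first. By the closedness
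statement in Lemma~\ref{lem:step} and induction from the ends of the paths,
initial segments have closed union.
\end{proof}

\begin{remark}
For the standard splitting, $Q_2$ is the single point $(B^+,B^-)$, and the first
stage performs the projections of \cite[\S5]{WY}. Every point reaches $Q_2$ at
the end of this stage, so the later stages make no further distinctions. We
recover the pieces of \cite{WY}, with the double distinguished subexpression
read backwards.

In general the later stages are needed. Take $G=\SL_3$ and $N_1$ diagonal, and
let $d_2$ send the first simple root to the second. Then $Q_2\cong\mathbb P^1$
meets the open $N_1$-orbit in $\C^*$, although the first stage is empty.
\end{remark}

\section{The Poisson geometry of the pieces}\label{sec:pois}

A splitting has an $r$-matrix $\frac12\sum\xi_j\wedge x_j$, where $(x_j)$ and
$(\xi_j)$ are dual bases of $\fr l_1$ and $\fr l_2$. The action of $G\times G$
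turns it into a bivector field $\Pi$ on each partial flag variety of
$G\times G$. By \cite[Theorem~2.3 and \S2.5]{LY}, $\Pi$ is Poisson and all
$N_i$-orbits are Poisson submanifolds. Each $p_s$ is a Poisson map because it
is equivariant.

A smooth subvariety is \emph{coisotropic} if $\Pi$ vanishes on every pair of its
conormal vectors. This property is preserved by taking preimages under Poisson
submersions. For a subvariety of a Poisson submanifold, it may be tested either
in the submanifold or in the ambient manifold.

\begin{thm}\label{thm:cois}
Every piece $\mc P_\bp$ is coisotropic in $\BB$.
\end{thm}

\begin{proof}
We show by descending induction that $Y_k$ is coisotropic. The point $Y_n$ is a
transverse intersection of two Poisson submanifolds. So $\Pi$ vanishes there,
and $Y_n$ is coisotropic.

Assume that $Y_k$ is coisotropic, and put $s=s_k$. The variety $Y_k$ lies in an
orbit of special points of the active group. The map $p_s$ restricts to a
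Poisson isomorphism from this orbit onto a Poisson submanifold of $\BB_s$. Hence
$\bar Y=p_s(Y_k)$ is coisotropic in $\BB_s$.

In cases $(-)$ and $(\circ)$, $Y_{k-1}$ is open in $p_s^{-1}(\bar Y)$, so it is
coisotropic. In case $(+)$, it lies in an orbit of special points of the passive
group. The map $p_s$ is again a Poisson isomorphism from this orbit onto a
Poisson submanifold, and it carries $Y_{k-1}$ to $\bar Y$.
\end{proof}

This completes the proof of Theorem~A.

\section{Closure relations}\label{sec:clos}

From now on we take $G=\SL_M$ and the standard splitting. We consider only the
intersections on which the second flag is $B^-$. They are the open Richardson
varieties
\[
\mc R_{u,w}=B^-u\cdot B^+\cap B^+w\cdot B^+,
\]
and their pieces are Deodhar's. Recall that irreducible varieties $Y,Z$ are
\emph{stably birational} if $Y\times\C^j$ and $Z\times\C^k$ are birational for
some $j,k$.

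\begin{thm}\label{thm:univ}
Let $Z$ be an irreducible variety defined over $\Qbar$. There are a Grassmannian
permutation $w$, a permutation $u$, and pieces $D,D'$ of $\mc R_{u,w}$ such that
a component of $D\cap\overline{D'}$ is stably birational to $Z$. The partition
of $\mc R_{u,w}$ is the same for all reduced words of $w$.
\end{thm}

\begin{cor}\label{cor:norefine}
Every stratification refining this partition has a stratum stably birational to
$Z$. If $Z$ is an elliptic curve, this stratum is not rational.
\end{cor}

\begin{proof}
Both $D$ and $\overline{D'}$ are unions of strata, so each component of their
intersection contains a dense stratum.
\end{proof}

We now regard flags as chains of subspaces $X=(X_j)$. A \emph{gallery} of type
$\mathbf i=(i_1,\ldots,i_n)$ is a sequence of complete flags $X^0,\ldots,X^n$ with
$X^{k-1}\rel{s_{i_k}}X^k$. The word need not be reduced. Fix a
\emph{reference flag} $F$ and a flag opposite to it, and let $\mc G(\mathbf i)$
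be the variety of galleries starting at the latter. A \emph{cell} is a nonempty
set obtained by prescribing the position of every $X^k$ relative to $F$. If
$\mathbf i$ is reduced, then $\mc G(\mathbf i)$ is a Schubert cell, and the cells
just defined are Deodhar's pieces.

Call a morphism \emph{elementary} if it is a composite of Zariski locally trivial
fibrations whose fibers are points, $\C$ or $\C^*$. Taking preimages under an
elementary map preserves closures, irreducible components and stable birational
types. Each line has one point nearest to $F$, and its other points all have the
same position relative to $F$. Hence every cell is elementary over a point, and
so is irreducible. This holds for any starting flag.

The proof of Theorem~\ref{thm:univ} passes through varieties with two reference
flags. Let $F,F'$ be complete flags in a vector space $E$. A
\textbf{flag system} is a locally closed variety of sequences
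$(X^1,\ldots,X^n)$ of partial flags in $E$, of prescribed types, defined by
conditions of the following kind: we bound or prescribe the dimension of the
intersection of a member of $X^k$ with a member of $X^{k+1}$, of $F$, or of $F'$.
We prove the next statement in Section~\ref{sec:inc}.

\begin{prop}\label{prop:system}
Every irreducible variety over $\Qbar$ is stably birational to a component of a
flag system.
\end{prop}

We first show that a closure can imitate the second reference flag.

\begin{prop}\label{prop:hidden}
Let $Z$ be a component of a flag system. For some word $\mathbf i$ there are
locally closed unions of cells $A_1,A_2\subset\mc G(\mathbf i)$, with $A_2$
irreducible, and a component $Y$ of $A_1\cap\overline{A_2}$ stably birational to
$Z$. We can arrange that the general galleries of $Y$ and of $A_2$ end at flags
opposite to the reference flag.
\end{prop}

\begin{proof}
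Let $\mc Y$ be the variety of sequences $(X^0,\ldots,X^n)$ of complete flags in
$E$ with two properties. The flag $X^0$ has the same position relative to $F$ as
$F'$ does. The truncations of $X^1,\ldots,X^n$ satisfy the conditions of the
system with $X^0$ in place of $F'$. The possible $X^0$ form an affine space, on
which a subgroup of the stabilizer of $F$ acts simply transitively. So $\mc Y$ is
the product of this affine space and a bundle of flag varieties over the system.
It has a component $\mc Y_0$ stably birational to $Z$.

Choose reduced words for the generic relative positions of $X^{k-1}$ and $X^k$ on
$\mc Y_0$, and let $\mathbf j$ be their concatenation. A general point of
$\mc Y_0$ extends uniquely to a gallery of type $\mathbf j$. Let $\gamma$ and
$\delta$ be the generic sequences of positions of the flags of this gallery
relative to $F$ and to $X^0$.

Among all galleries of type $\mathbf j$ in $E$, with arbitrary first flag, let
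$A_\gamma$ consist of those with positions $\gamma$ relative to $F$. Let
$A'_\delta$ consist of those with positions $\delta$ relative to their own first
flag. The set $A'_\delta$ is locally closed, irreducible and $\GL(E)$-stable, so
it makes sense in any space of dimension $m=\dim E$. The intersection
$A_\gamma\cap A'_\delta$ embeds in $\mc Y$ and contains a dense open subset of
$\mc Y_0$. It is open in $A_\gamma\cap\overline{A'_\delta}$, which therefore has
a component birational to $\mc Y_0$.

Now let $\hat E=E\oplus E$. Its reference flag $\hat F$ consists of the spaces
$F_j\oplus0$ followed by the spaces $E\oplus F_j$. Let $\Omega$ be the variety of
galleries of type $\mathbf j$ in $\hat E$, with arbitrary first flag. All letters
of $\mathbf j$ are less than $m$. So a point of $\Omega$ consists of an
$m$-dimensional subspace $V$, a gallery in $V$, and a flag in $\hat E/V$. Define
two subsets:
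\begin{itemize}
\item in $\Omega_1$, we have $V=E\oplus0$ and the gallery lies in $A_\gamma$;
\item in $\Omega_2$, we have $V\cap(E\oplus0)=0$, and the gallery lies in
$A'_\delta$ and starts at the flag $(V\cap\hat F_{m+j})_j$.
\end{itemize}
Both are defined by positions relative to $\hat F$. The set $\Omega_2$ is
irreducible, being a bundle with irreducible fiber over the affine space of such
$V$. We claim that
\begin{equation}\label{eq:hidden}
\Omega_1\cap\overline{\Omega_2}
=(A_\gamma\cap\overline{A'_\delta})\times\{\text{flags in }\hat E/(E\oplus0)\}.
\end{equation}

The condition that the gallery in $V$ lie in $\overline{A'_\delta}$ is closed in
$\Omega$, which gives one inclusion. For the other, take a point with
$V=E\oplus0$ whose gallery lies in $A'_\delta$ and starts at $X^0$. Choose
$\phi\in\GL(E)$ with $\phi X^0=F$. For $t\ne0$, the automorphism
$(x,y)\mapsto(x,y+t\phi x)$ moves our point into $\Omega_2$. Letting $t\to0$ and
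then taking closures proves \eqref{eq:hidden}.

Thus $\Omega_1\cap\overline{\Omega_2}$ has a component stably birational to $Z$.
Choose a starting flag opposite both to $\hat F$ and to the first flag of some
point of this component. Let $\mathbf w_0$ be a reduced word for the longest
element of $S_{2m}$. Then $\mc G(\mathbf w_0\mathbf j)$ is an open subset of
$\Omega$ meeting the component. Put
$\mathbf i=\mathbf w_0\mathbf j\mathbf w_0$, and take preimages under the
elementary map $\mc G(\mathbf i)\to\mc G(\mathbf w_0\mathbf j)$. The general
gallery in each fiber of this map ends opposite to $\hat F$.
\end{proof}

Next we replace $\mathbf i$ by a reduced word.

\begin{prop}\label{prop:colors}
For every nonempty word $\mathbf i$ there are a reduced word $\mathbf w$ of a
Grassmannian permutation, a locally closed set $\mc Y\subset\mc G(\mathbf w)$,
and an elementary map $\pi:\mc Y\to\mc G(\mathbf i)$, such that the preimage of
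each cell is a union of cells. Over the galleries ending opposite to the
reference flag, the general points of all fibers end in the same relative
position.
\end{prop}

\begin{proof}
Let $\mathbf i=(i_1,\ldots,i_n)$ be a word for flags in $\C^m$. Put $\mu=mn$,
$\nu=m(n+1)$ and $M=\mu+\nu$, and let $F$ be the reference flag in $\C^M$. A flag
$X$ induces a flag in each of
\[
E_1=\C^M/F_\nu,\qquad E_2=F_\nu/F_{\nu-m},\qquad E_3=F_{\nu-m}.
\]
Give position $j$ the \emph{color} $c$ if $X_j$ induces a larger subspace of $E_c$
than $X_{j-1}$ does. Knowing the position of $X$ relative to $F$ is equivalent to
knowing its coloring and the positions of its three induced flags relative to
those of $F$. The starting flag has coloring $1^\mu2^m3^{\nu-m}$, and its induced
flags are opposite to those of $F$.

Consider an $s_j$-line. If positions $j$ and $j+1$ have the same color $c$, the
line maps isomorphically to an $s_i$-line of flags in $E_c$, where $j$ is the
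$i$th position of color $c$. The coloring and the other induced flags are
constant on it. If the colors differ, all three induced flags are constant. The
two colors are then in decreasing order at one point of the line and in
increasing order elsewhere. So a step of a gallery can always \emph{exchange} two
different colors, and can \emph{keep} them if they are in increasing order. The
choices for such a step form a point, $\C$ or $\C^*$.

Take the word
\[
\mathbf w=\prod_{\rho=\mu,\mu-1,\ldots,1}(s_\rho s_{\rho+1}\cdots s_{\rho+\nu-1}).
\]
It is reduced, and its permutation interchanges blocks of sizes $\mu$ and $\nu$.
Call each factor a \emph{sweep}. Before sweep $\rho$, position $\rho$ has color
$1$, and we call the next $\nu$ positions \emph{columns} $1,\ldots,\nu$. After the
sweep, the columns are the positions $\rho,\ldots,\rho+\nu-1$.

Choose a column $j$ of color $2$ and a column $j'>j$ of color $3$. Keep the colors
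at the $j$th and $j'$th letters of the sweep, where they are $(1,2)$ and $(2,3)$,
and exchange them at all other letters. Then column $j$ gets color $1$, column
$j'$ gets color $2$, and the other columns are unchanged. We call this
\emph{moving $j$ to $j'$}. It produces one step in $E_2$ for each column of color
$2$ strictly between $j$ and $j'$, and no other steps in $E_2$.

Divide the sweeps into $n$ rounds of $m$ sweeps. At the start of round $k$, the
columns of color $2$ will be $h+1,\ldots,h+m$, where $h=(k-1)m$, and all later
columns will have color $3$. For $j=m,m-1,\ldots,1$ in turn, move
$h+s_{i_k}(j)$ to $h+m+j$. Only the move with $j=i_k+1$ passes a column of color
$2$. It passes exactly one, producing a step of type $s_{i_k}$.

Let $\mc Y$ be the set of galleries with this sequence of colorings, and let
$\pi$ give the induced gallery in $E_2$, with repetitions omitted. Build $\mc Y$
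one letter at a time. A step in $E_2$ is a base change of the corresponding step
for $\mc G(\mathbf i)$, and every other step is elementary. So $\pi$ is
elementary. The preimage of a cell is defined by positions relative to $F$.

Finally, a general point of any fiber avoids the point nearest to the reference
flag at each step in $E_1$ or $E_3$. Its induced flags in $E_1$ and $E_3$ thus
remain opposite to those of $F$. Since the final coloring is fixed, the last
claim follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:univ}]
Apply Propositions~\ref{prop:system}, \ref{prop:hidden} and~\ref{prop:colors} in
turn. Then $\pi^{-1}Y$ is a component of
$\pi^{-1}A_1\cap\overline{\pi^{-1}A_2}$ and is stably birational to $Z$. Let $D'$
be the dense cell of $\pi^{-1}A_2$. Let $D\subset\pi^{-1}A_1$ be the cell
containing the generic point of $\pi^{-1}Y$. Then $D\cap\overline{D'}$ has a
component birational to $\pi^{-1}Y$. The galleries of $D$ and $D'$ end in the same
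relative position, so both cells lie in one variety $\mc R_{u,w}$.

The reduced words of a Grassmannian permutation differ by commutations.
Commutations do not change the set of subspaces occurring in a gallery. A cell
is defined by the positions of these subspaces relative to $F$, so the partition
does not depend on the word (compare \cite{KW}).
\end{proof}

\section{Incidence configurations}\label{sec:inc}

It remains to prove Proposition~\ref{prop:system}. We encode $Z$ by vanishing
entries of a matrix of rank three, and attach such a matrix to a subspace $V$. A
flag system can test one entry at a time, but each test may move $V$. We will
show that if $V$ must return to its starting point, up to symmetry, then locally
it cannot move at all.

In this section $a$ and $b$ are integers. For $I\subset[1,a]\times[1,b]$, put
\[
R=\{(L,P)\in\mathrm{Mat}_{a\times3}\times\mathrm{Mat}_{3\times b}\mid
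(LP)_{ik}=0\text{ for }(i,k)\in I\}.
\]
The rows $\ell_i$ of $L$ represent lines in $\mathbb P^2$, and the columns $p_k$
of $P$ represent points.

\begin{lem}\label{lem:staudt}
We can choose $a,b,I$ and a component $R_0$ of $R$, stably birational to $Z$, with
the following properties.
\begin{enumerate}
\item At a general point of $R_0$, all $\ell_i$ and $p_k$ are nonzero and the
differentials of the equations are linearly independent.
\item The list of columns alternates between groups of four \emph{padding}
columns and single other columns, beginning and ending with a group. Padding
columns occur in no equation. The same holds for the rows.
\end{enumerate}
\end{lem}

\begin{proof}
Up to birational equivalence, $Z$ is a component of a hypersurface $f=0$ in
$\C^d$, where $f\in\mathbb Z[x_1,\ldots,x_d]$ is squarefree. Write $f=f_+-f_-$,
with nonnegative coefficients.

Start with four points in general position, which fix affine coordinates $(x,y)$.
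Joins and meets give the axes, the line at infinity, the line $y=1$, and the
points $(1,0)$ and $(0,1)$. Add finite points $(x_j,0)$, each subject to one
incidence with the horizontal axis.

Suppose $(s,0)$ and $(t,0)$ have been constructed. The line through $(0,1)$ and
$(s,0)$ meets the line at infinity in $\infty_s=[s:-1:0]$. The vertical line
through $(t,0)$ meets $y=1$ in $(t,1)$. The line through $(t,0)$ and $\infty_1$
meets $x=0$ in $(0,t)$. The lines joining $\infty_s$ to $(t,1)$ and to $(0,t)$
meet $y=0$ in $(s+t,0)$ and $(st,0)$. For all $s,t$, each of these operations
joins distinct points or intersects distinct lines. In this way we construct
$(f_\pm(x),0)$. As a last incidence, require $(f_+(x),0)$ to lie on the vertical
line through $(f_-(x),0)$.

Work on the open set where the first four points are in general position, the
points $(x_j,0)$ are finite, and all vectors are nonzero. Apart from the last
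incidence, each vector is subject to at most two independent linear equations in
terms of earlier vectors. These equations thus have independent differentials.
They define a torus bundle over $\mathrm{PGL}_3\times\C^d$, on which the last
equation is $f$ times a unit. Since $df\ne0$ at a general point of $Z$, we obtain
(1). Inserting unconstrained vectors gives (2).
\end{proof}

Let $X$ be a vector space of dimension $h=a+b$. Given a basis
$u_1,\ldots,u_b,v_1,\ldots,v_a$ and an $a\times b$ matrix $C$, put
$u_k'=u_k+\sum_iC_{ik}v_i$. Consider the flags defined by the ordered bases
\begin{equation}\label{eq:adapted}
F:\ (u_1,\ldots,u_b,v_1,\ldots,v_a),\qquad
F':\ (u'_b,\ldots,u'_1,v_a,\ldots,v_1).
\end{equation}
Computing $\dim(F_j\cap F'_{j'})$ shows that their relative position is equivalent
to the ranks of four kinds of submatrices of $C$: intervals of columns, intervals
of rows, upper left corners and lower right corners. (The four kinds correspond
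to whether each of $j,j'$ exceeds $b$.)

Let $\mc M$ be the set of $C$ for which every such submatrix, of size
$\mu\times\nu$ say, has rank $\min(3,\mu,\nu)$. It is open among the matrices of
rank three. Because of the padding, $LP\in\mc M$ for general $(L,P)\in R_0$.

Now fix two flags $F,F'$ in the relative position determined by $\mc M$, and let
$S\subset\GL(X)$ be their common stabilizer. This is a connected solvable group.
Call an $a$-dimensional subspace $V$ \emph{admissible} if it is complementary to
$F_b$ and $F'_b$, and if $F,F'$ induce opposite flags both on $V$ and on $X/V$.
This is an open condition. An admissible $V$ has an \emph{adapted basis} as in
\eqref{eq:adapted}, with $V=\langle v_1,\ldots,v_a\rangle$ and $C\in\mc M$. The
basis is unique up to rescaling its vectors.

Let $\mc M_I\subset\mc M$ be defined by $C_{ik}=0$ for $(i,k)\in I$, and let
$\mc Z$ be the variety of admissible $V$ whose matrix lies in $\mc M_I$. The
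points of $\mc Z$ equipped with adapted bases form a torus torsor over $\mc Z$
and an $S$-torsor over $\mc M_I$. The pairs $(L,P)$ with $LP\in\mc M_I$ form a
$\GL_3$-torsor over $\mc M_I$. These groups are connected and rational, and their
torsors are Zariski locally trivial. So $R_0$ corresponds to a component
$\mc Z_0$ of $\mc Z$ that is stably birational to $Z$.

\begin{lem}\label{lem:rigid}
Let $V\in\mc Z_0$ be general. Suppose $\xi\in\mathrm{End}(X)$ preserves $F$ and
$F'$, and its block $c:V\to F_b$ satisfies $c_{ki}=0$ for $(i,k)\notin I$ in an
adapted basis. Then $\xi$ is scalar.
\end{lem}

\begin{proof}
Write $C=LP$ and
$\xi=\left(\begin{smallmatrix}\alpha&c\\0&\beta\end{smallmatrix}\right)$, with
$\alpha,\beta$ upper triangular. Since $\xi$ preserves $F'_b$, we have
$\beta C=C(\alpha+cC)$. The matrices of $\xi$ on $F'_b$ and on $X/F'_b$ are
\[
\alpha'=\alpha+cC,\qquad\beta'=\beta-Cc,
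\]
and both are lower triangular. Now $\beta'LP=LP\alpha$, and $L,P$ have rank
three. So there is a $3\times3$ matrix $\sigma$ with $P\alpha=\sigma P$ and
$\beta'L=L\sigma$.

Let $y_k$ be the $k$th row of $cL$. It vanishes when $k$ is a padding index.
Above the diagonal, $\alpha$ agrees with $-cC$, so
\[
\sigma p_k=\alpha_{kk}p_k-\sum_{j<k}p_j\,y_j(p_k).
\]
Thus $p_k$ is an eigenvector of $\sigma_k=\sigma+\sum_{j<k}p_jy_j$. On a group of
padding indices, $\sigma_k$ is constant and has four eigenvectors in general
position, so it is scalar. For any other index $k$, the matrix
$p_ky_k=\sigma_{k+1}-\sigma_{k-1}$ is therefore scalar. It has rank at most one,
so $y_k=0$. Hence $cL=0$.

Similarly, let $z_i$ be the $i$th column of $Pc$. Below the diagonal, $\beta'$
agrees with $-Cc$. So $\ell_i$ is a left eigenvector of
$\sigma+\sum_{j<i}z_j\ell_j$, and the same argument gives $Pc=0$. It follows that
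\[
\sum_{(i,k)\in I}c_{ki}\,d(LP)_{ik}=\mathrm{tr}(Pc\,dL)+\mathrm{tr}(cL\,dP)=0 .
\]
By Lemma~\ref{lem:staudt}(1), $c=0$. Then $\alpha=\alpha'$ and $\beta=\beta'$ are
diagonal, and $\beta C=C\alpha$. The first row and first column of $C$ have no
zero entries, so $\xi$ is scalar.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:system}]
We work in $X\oplus X$, with the two reference flags
\[
\mc F:\ 0\oplus F'_j,\text{ then }F_j\oplus X;\qquad
\mc F':\ F'_j\oplus0,\text{ then }X\oplus F_j .
\]
Call a complete flag $\Gamma$ \emph{matching} if $\Gamma_h$ meets $\mc F_h$ and
$\mc F'_h$ trivially, and
\[
\Gamma_j\subset\mc F_{h+j}\cap\mc F'_{h+j},\qquad
\Gamma_{h+j}\supset\mc F_j+\mc F'_j\qquad(1\le j\le h).
\]
Then $\Gamma_h$ is the graph of some $\phi\in\GL(X)$, and the inclusions say that
$\phi F=F$ and $\phi F'=F'$. They also determine $\Gamma$. So matching flags are
parametrized by $S$.

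Prescribing intersection dimensions with $\mc F_h$ and $\mc F'_h$ can force a
subspace to have the form $U\oplus A$, with $\dim U=a$. Inclusions between such
subspaces force them to have the same $U$. Conditions on $\dim(A\cap F_j)$ and
$\dim(A\cap F'_j)$ are conditions on $U\oplus A$ relative to $\mc F'$ and $\mc F$.

Enumerate $I$ as $(i_1,k_1),\ldots,(i_t,k_t)$, and consider sequences
\[
\Gamma,\ U\oplus V_0,\ U\oplus\Lambda_1,\ U\oplus V_1,\ \ldots,\
U\oplus\Lambda_t,\ U\oplus V_t,\ \Gamma' .
\]
Here $\dim V_e=a$, and $\Lambda_e=(V_e^-\subset V_e^*\subset V_e^+)$ is a partial
flag in $X$ with dimensions $a-1,a,a+1$. The following conditions, in which
$(i,k)=(i_e,k_e)$, define a flag system.
\begin{enumerate}
\item $\Gamma$ and $\Gamma'$ are matching, with parameters $\phi,\phi'\in S$. Both
$\Gamma_h\cap(U\oplus V_0)$ and $\Gamma'_h\cap(U\oplus V_t)$ have dimension $a$.
\item $V_{e-1}$ and $V_e$ both lie between $V_e^-$ and $V_e^+$.
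\item $\dim(V_e^-\cap F_{b+i-1})\ge i-1$ and
$\dim(V_e^-\cap F'_{b+a-i})\ge a-i$. Also, $V_e^+$ meets $F_k$ and $F'_{b+1-k}$
nontrivially.
\item $V_e^*$ meets $F_b$ and $F'_b$ nontrivially.
\end{enumerate}

Restrict to the open set where every $V_e$ is admissible. Condition (1) says that
$V_0=\phi U$ and $V_t=\psi V_0$, where $\psi=\phi'\phi^{-1}$. In an adapted basis
for $V_{e-1}$, conditions (2) and (3) say that
\[
V_e^-=\langle v_j\mid j\ne i\rangle,\qquad V_e^+=V_{e-1}+\C u_k,
\]
and that
\begin{equation}\label{eq:move}
V_e=\langle v_j\mid j\ne i\rangle+\C(v_i+c_eu_k)\quad\text{for some }c_e\in\C .
\end{equation}
Condition (4) says that $V_e^*=V_e^-+\C u_k=V_e^-+\C u_k'$. This is possible
exactly when the matrix of $V_{e-1}$ has $C_{ik}=0$.

Let $\tilde Y$ be the scheme of tuples $(V_0,\ldots,V_t,\psi)$, with the $V_e$
admissible and $\psi\in S/\C^*$, that satisfy \eqref{eq:move} and $V_t=\psi V_0$.
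Let $Y\subset\tilde Y$ be the locus where the $t$ entries just described vanish.
Our open set is a Zariski locally trivial bundle over $Y$ with fiber
$S\times\C^*$. So it suffices to find a component of $Y$ birational to $\mc Z_0$.

The projection of $\tilde Y$ to $V_0$ has the section
$\Delta(V)=(V,\ldots,V,1)$. Take $V\in\mc Z_0$ general. A tangent vector to the
fiber at $\Delta(V)$ consists of elements $\eta_0=0,\eta_1,\ldots,\eta_t$ of
$\mathrm{Hom}(V,F_b)$ and an element $\xi\in\mathrm{Lie}\,S$ modulo scalars. By
\eqref{eq:move}, $\eta_e-\eta_{e-1}$ is a multiple of the matrix unit
$v_{i_e}\mapsto u_{k_e}$. The equation $V_t=\psi V_0$ says that $\eta_t$ is the
block $V\to F_b$ of $\xi$. By Lemma~\ref{lem:rigid}, $\xi$ is scalar and
$\eta_t=0$. The matrix units are linearly independent, so every $\eta_e$ is zero.

Thus the projection is unramified at $\Delta(V)$. A section of an unramified
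morphism is an open immersion, so $\tilde Y$ coincides with the image of $\Delta$
near $\Delta(V)$. There $Y$ coincides with $\Delta(\mc Z)$, and hence
$\Delta(\mc Z_0)$ is dense in a component of $Y$.
\end{proof}

This completes the proof of Theorem~B. Our argument controls one component of
$D\cap\overline{D'}$, and it concerns only refinements of the given partition. It
leaves two questions open.

\begin{question}
Is it NP-hard to decide whether $D\cap\overline{D'}$ is nonempty?
\end{question}

\begin{question}
Does every $\mc P_{a,b}$ have some stratification with strata
$(\C^*)^k\times\C^l$, if the strata need not refine the pieces $\mc P_\bp$?
\end{question}

\end{document}
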